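\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}
\title{Unconditional lower bounds for SGD on networks with a narrow first layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

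\begin{abstract}
We prove lower bounds for online stochastic gradient descent (SGD) on Gaussian multi-index models in dimension $d$. They hold in exact arithmetic, for every loss and every step size, and for every architecture whose first layer has $m<d$ neurons and an isotropic initialization. No noise is added to the gradients and no regularity is assumed. If $m\le(1-\eps)d$, then learning a periodic function of frequency $\gamma$ takes $\exp(c\eps^2\min\{\gamma^2,d\})$ samples, although lattice reduction learns the noiseless cosine from $d+1$. A model of generative exponent $k$ takes $d^{k-1}/(m+\sqrt d)^{k-2}$ samples, and Gaussian $k$-parity takes $d^{k-1}/m^{k-2}$, up to logarithms. Within the class of algorithms we consider, the first of these rates is sharp for single-index models when $2\le m\le\sqrt d$, and the second is sharp at bounded width $m\geq 2$. This answers a question of Barzilai and Shamir for narrow networks with Gaussian inputs. The proofs rest on the fact that SGD observes a sample only through rotation invariant quantities, which reveal almost nothing about how its weights are aligned with the target.
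\end{abstract}

\maketitle

\section{Introduction}

Stochastic gradient descent is observed to fail on some problems that other efficient algorithms solve. This is usually explained by a lower bound for statistical queries \cite{Kea98}. Such a bound, however, concerns an algorithm that receives perturbed averages, whereas SGD receives the exact gradient at a single sample. We show here that when the first layer of the network is narrower than the input, the failure can be proved for SGD itself, whatever the rest of the network may be.

Suppose that we are given i.i.d.\ samples $(x_t,y_t)$ from a \emph{Gaussian multi-index model}. That is, $x\sim\mathcal N(0,I_d)$, and the conditional law of the label $y$ given $x$ depends only on
\[
z=U^\top x\in\R^r,
\]
where $U\in\R^{d\times r}$ is unknown and has orthonormal columns. We write $\sP$ for the law of $(z,y)$. When $r=1$ this is a \emph{single-index model}, and we write $u$ for $U$. We train a predictor
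\begin{equation}\label{eq:net}
f(x)=\varphi(Wx;\vartheta),\qquad W\in\R^{m\times d},
\end{equation}
where $\varphi(\cdot\,;\vartheta)$ stands for everything above the first linear layer. At each step the parameters move along the gradient of the loss at a fresh sample. Our goal is to bound from below the number of steps needed to beat a constant predictor.

For restricted algorithms the picture is well developed. Periodic targets such as $\sin(\gamma\, u\cdot x)$ are exponentially hard for gradient methods with perturbed gradients \cite{Sha18}. Statistical queries and low-degree polynomials need about $d^{k/2}$ samples, where $k$ is the \emph{generative exponent} of the model, and efficient algorithms attain this rate \cite{DPLB24,DLB25}. For a single neuron on the sphere, online SGD with small steps is governed by the \emph{information exponent} \cite{BGJ21}. Reusing samples or changing the learning rates can replace it by the generative exponent, which may be much smaller \cite{LOSW24,TME25}, and smoothing the loss gives a further polynomial gain \cite{DNGL23}.

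There is a real obstacle to transferring these lower bounds to SGD on a general network. On a suitably engineered network, SGD can emulate any efficient learning algorithm \cite{AS20,AKMSS21}, and efficient algorithms can beat statistical queries. For instance, lattice reduction learns a noiseless cosine neuron from $d+1$ samples \cite{SZB21}. A lower bound must therefore use some feature of the network.

Barzilai and Shamir \cite{BS26} asked whether one can explain rigorously why standard, unmodified SGD struggles on natural predictors, and theirs is the closest earlier work. They consider the predictors \eqref{eq:net} and show that the row space of $W$ stays nearly orthogonal to $U$ as long as the population gradient is small. Their general theorem assumes bounded gradients, a small step size, and $m\ll\sqrt d$. It is also conditional on a bound for a \emph{gradient condition number} along the trajectory, which requires the gradient noise to be non-degenerate in every direction of $\R^m$. For periodic targets with $\gamma=\sqrt d$ they verify this for two-layer networks with the correlation loss, and obtain failure up to time $\exp(d^{a})$ for $a<1/2$. They also obtain lower bounds in terms of the information exponent.

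We remove the hypotheses on the gradients, the step size and the condition number, and we allow the width to be as large as $(1-\eps)d$. For periodic targets with $\gamma=\sqrt d$ we obtain failure up to time $e^{cd}$, for every architecture and every loss. For general models we obtain bounds in terms of the generative exponent. By the results just quoted, the information exponent cannot govern a bound of this generality. Unlike the general theorem of \cite{BS26}, which allows sub-Gaussian inputs, our results need the inputs to be Gaussian.

Let us also compare with memory--sample tradeoffs \cite{Raz18,DH24,GPSVV26}. For example, \cite{GPSVV26} shows that a one-pass algorithm with $S$ bits of memory needs about $(d^2/S)^{k/4}$ samples to detect certain smooth non-Gaussian components that match $k-1$ Gaussian moments. Bounds of this type constrain SGD only if the whole network is stored in $o(d^2)$ bits. In our setting the weights are real numbers and the upper layers may be arbitrarily large. They may even record everything that they have ever seen. The only bounded resource is the number of directions of $\R^d$ that the network holds at one time.

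\section{Statements of main results}\label{sec:results}

We work with a class of algorithms that contains SGD and many of its variants. Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|$ is the operator norm for matrices, and labels take values in a standard Borel space.

\begin{definition}\label{def:learner}
A \emph{learner of width $m$} consists of a random seed $\mathsf s$ and random matrices $W_t\in\R^{m\times d}$, $t\geq0$, with the following properties.
\begin{enumerate}
\item The pair $(\mathsf s,W_0)$ is independent of the samples, and has the same law as $(\mathsf s,W_0Q)$ for every $Q\in O(d)$.
\item Define the \emph{transcript} by $\sh_0=(\mathsf s,W_0W_0^\top)$ and $\sh_t=(\sh_{t-1},W_{t-1}x_t,|x_t|,y_t)$. Then
\begin{equation}\label{eq:update}
W_t=B_tW_{t-1}+g_tx_t^\top,
\end{equation}
where $B_t\in\R^{m\times m}$ and $g_t\in\R^m$ are arbitrary measurable functions of $\sh_t$.
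\end{enumerate}
\end{definition}

SGD for \eqref{eq:net} with i.i.d.\ centered Gaussian entries in $W_0$ is a learner of width $m$; see Section~\ref{sec:examples}. We measure progress in two ways. The \emph{alignment} of $W$ is
\[
\alpha(W)=|P_WU|,
\]
where $P_W$ is the orthogonal projection onto the row space of $W$. The \emph{dependence} $\Delta(W)$ is the total variation distance between the law of $(Wx,|x|,y)$, for a fresh sample $(x,y)$, and the law obtained by making $y$ independent of $x$. Every predictor of the form $f(x)=F(\sh_t,W_tx,|x|)$, in particular the trained network, satisfies
\[
\E_{(x,y)}\,\mathcal L(f(x),y)\ \geq\ \inf_c\E\,\mathcal L(c,y)-\Delta(W_t)
\]
for every loss $\mathcal L$ with values in $[0,1]$. Thus nothing has been learned while $\Delta(W_t)$ is small.

\subsection{Periodic targets}
We call a single-index model \emph{periodic with frequency $\gamma$} if the conditional law of $y$ depends on $x$ only through the phase $\gamma\,u\cdot x \bmod 2\pi$. The label may be noiseless, and may be the phase itself.

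\begin{theorem}\label{thm:periodic}
There is a universal constant $C$ such that the following holds. Let $\eps\in(0,1)$, $m\le(1-\eps)d$, and $\Gamma=\min\{\gamma^2,d\}$. For every periodic model with frequency $\gamma$, every learner of width $m$, and every $T\geq1$, with probability at least $1-CT^2e^{-\eps^2\Gamma/1024}$,
\[
\alpha(W_t)^2\le1-\frac\eps2\qquad\text{and}\qquad\Delta(W_t)\le Ce^{-\eps\Gamma/128}\qquad\text{for all }t\le T.
\]
\end{theorem}

For $\gamma=\sqrt d$ and fixed $\eps$, this shows that $e^{cd}$ samples are necessary. The bound is still superpolynomial when $m=d-\sqrt d\log d$. On the other hand, it fails at $m=d$. Indeed, a learner with invertible $W_0$ that never changes its weights can compute $(W_0W_0^\top)^{-1/2}W_0x_t$, which is a fixed rotation of $x_t$. It can then run any algorithm at all, including that of \cite{SZB21}. For this class, the transition therefore occurs at width $(1-o(1))d$.

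\begin{remark}
Theorem~\ref{thm:periodic} also covers the wide networks in \cite{BS26}. If $f(x)=\sum_{i\le N}c_i\sigma(w_i\cdot x)$ is trained with the correlation loss $-yf(x)$, then each $w_i$ is a learner of width one. Take $\eps=1/2$ and $y=\sin(\gamma\,u\cdot x)$. With probability at least $1-CNT^2e^{-\Gamma/4096}$, every neuron satisfies $\alpha(w_i)^2\le3/4$ up to time $T$, and hence $|\E[y\mid w_i\cdot x]|\le e^{-\gamma^2/8}$. This holds for any activation and any step sizes.
\end{remark}

\subsection{Models with a finite generative exponent}
Let $h_\nu$, $\nu\in\mathbb N^r$, be the orthonormal Hermite polynomials, and let
\[
\zeta_\nu(y)=\E[h_\nu(z)\mid y].
\]
The \emph{generative exponent} of $\sP$ is the least $|\nu|\geq1$ for which $\zeta_\nu$ is not almost surely zero \cite{DPLB24,DLB25}. It takes every positive integer value, already for smooth single-index models \cite{DPLB24}. A basic multi-index example is \emph{Gaussian $k$-parity}, in which $r=k$ and $y=\prod_{i\le k}\sgn(z_i)$. Its generative exponent is $k$.

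\begin{theorem}\label{thm:main}
Fix $r\geq1$ and $k\geq3$. There is $C=C(r,k)$ such that the following holds for all $d\geq2$, every learner of width $m$, and every $T\geq1$.
\begin{enumerate}
\item If $\sP$ has generative exponent at least $k$ and $d^{-1/4}\le\rho\le1/2$, then with probability at least
\begin{equation}\label{eq:mainprob}
1-C\log d\,\Big(\frac{m+\log d}{d\rho^2}+\frac{T\rho^{2k-4}}{d}\Big),
\end{equation}
we have $\alpha(W_t)\le\rho$ and $\Delta(W_t)\le C\rho^k$ for all $t\le T$.
\item For Gaussian $k$-parity, the same holds for all $d^{-1/2}\le\rho\le1/2$.
\end{enumerate}
\end{theorem}

Choosing $\rho^2=m_*(\log d)^2/d$, with $m_*$ as below, gives the following.

\begin{corollary}\label{cor:main}
Let $m\le d/(\log d)^3$. Set $m_*=m+\sqrt d$ for a model of generative exponent at least $k\geq3$, or $m_*=m+\log d$ for Gaussian $k$-parity. If
\[
T\le\frac{d^{k-1}}{m_*^{k-2}(\log d)^{2k-2}},
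\]
then $\max_{t\le T}\alpha(W_t)$ and $\max_{t\le T}\Delta(W_t)$ tend to zero in probability, uniformly over learners of width~$m$.
\end{corollary}

Both rates are attained at width two, by a power iteration built from known ingredients.

\begin{proposition}\label{prop:upper}
Fix $k\geq3$. For every fixed single-index model of generative exponent $k$, there is a learner of width two such that $\PP(\max_{t\le T}\alpha(W_t)\geq1/4)\to1$, with $T=O(d^{k/2}(\log d)^{2k+3})$. The same holds for Gaussian $k$-parity with $T=O(d^{k-1}(\log d)^{2k+3})$.
\end{proposition}

Thus, up to logarithms, the best learner of any width $2\le m\le\sqrt d$ needs exactly $d^{k/2}$ samples for a single-index model. At bounded width $m\geq2$ it needs exactly $d^{k-1}$ for Gaussian parity. Since parity can be learned efficiently from $O(d^{k/2})$ samples \cite{DLB25}, SGD is polynomially suboptimal for it on every network with $m\le d^{1/2-\delta}$. We do not know the sharp rate for single-index models when $\sqrt d\ll m\ll d$, or for parity when $m$ grows polynomially.

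\begin{remark}
Theorem~\ref{thm:main} also applies when some directions are easy. Let $S\subset\R^r$ be a subspace, and suppose that the model with index $z_{S^\perp}$ and label $(y,z_S)$ has generative exponent at least $k$. Project the rows of $W_t$ onto the orthogonal complement of $US$, and put the remaining part of $W_0$ in the seed. The result is a learner of width $m$ for this model in dimension $d-\dim S$. Hence the directions in $US^\perp$ remain hidden for the time given in Corollary~\ref{cor:main}. One may take for $k$ the generative leap exponent of \cite{DLB25}, if it is at least three.
\end{remark}

\subsection{Examples of learners}\label{sec:examples}

\begin{example}
For SGD on \eqref{eq:net} with loss $\mathcal L$ and step sizes $\eta_t$, take $B_t=I$ and
\[
g_t=-\eta_t\,\nabla_\xi\,\mathcal L\big(\varphi(\xi;\vartheta_{t-1}),y_t\big)\Big|_{\xi=W_{t-1}x_t}.
\]
The upper parameters $\vartheta_t$, which include the first-layer biases, are functions of $\sh_t$. They may be trained by any method. Any rule for choosing subgradients is allowed.
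\end{example}

\begin{example}
By \eqref{eq:update} and induction, $W_tW_t^\top$ is a function of $\sh_t$. Weight decay, gradient clipping, adaptive scalar step sizes, and projection onto the sphere or the Stiefel manifold therefore stay within the class. A momentum buffer, a running average of the iterates, or an accumulator for mini-batches of any size each adds $m$ to the width. Storing $N$ samples for repeated use adds $N$.
\end{example}

The class does not contain coordinatewise preconditioning of the first layer, as in Adam, or repeated passes over a large data set. Our results also leave open the case of standard networks of width $m\geq d$ trained with the square loss.

\subsection{Ideas of proofs}
Suppose first that the labels are independent of the inputs. Then the row space of $W_t$ is uniformly distributed, however wild the updates are, so $\alpha(W_t)^2$ is of order $m/d$. We treat the signal as a perturbation of this null process until the alignment first becomes large. The isotropy of a pure-noise dynamics was used to control the correlation with a planted direction in \cite{BGJ20}, and symmetry underlies other lower bounds for gradient methods, such as \cite{AB22}.

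The difficulty is that the two processes are far apart in total variation after a single step. Nor does the alignment have a useful drift inequality. A learner that knew which combination of its rows was best aligned could protect that combination and refresh the others, and the alignment would grow even with null labels. Our point is that the learner does not know this. We pass to a moving orthonormal frame in which the alignment obeys a \emph{linear} recursion, with coefficients that depend only on what the learner has observed. These observations have almost the null law.

For periodic targets we replace the samples by null samples one at a time, as in Lindeberg's method. The null process preserves the degree of polynomials in the alignment. A periodic label confines one hidden coordinate to a fine lattice, and polynomials of moderate degree cannot detect this.

For a finite generative exponent the errors are only polynomially small, and adding them up would lose a square root. We instead change the law of the observations so that they can all be revealed in advance. The recursion then has deterministic coefficients, whose squares sum to at most one, and the alignment is a martingale sum plus a small drift. The cost of the change of measure is paid in relative entropy. The term $\sqrt d$ in Corollary~\ref{cor:main} comes from the information carried by $|x|$, whose role in Gaussian single-index models was emphasized in \cite{JKMS25}.

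\section{Preliminaries: reduction to a moving frame}\label{sec:frame}

Let $n=d-m$ and assume that $n\geq r$. A \emph{frame} is a matrix $O\in\R^{m\times d}$ with orthonormal rows. Given a frame, decompose an input as
\begin{equation}\label{eq:decomp}
x=O^\top\xi+Re,\qquad \xi=Ox,\quad R=|x-O^\top\xi|.
\end{equation}
Then $\xi\sim\mathcal N(0,I_m)$, $R^2\sim\chi^2_n$, and $e$ is a uniform unit vector in $\ker O$. These are independent. We call $v=(\xi,R,y)$ the \emph{view} of the sample, and we set
\[
A=OU,\qquad b=U^\top e,\qquad\Sigma=I_r-A^\top A.
\]
We may write $U=O^\top A+J\Sigma^{1/2}$, where $J\in\R^{d\times r}$ has orthonormal columns in $\ker O$. Consequently
\begin{equation}\label{eq:pA}
b=\Sigma^{1/2}\omega,\qquad z=A^\top\xi+Rb,
\end{equation}
where $\omega=J^\top e$ has the law of the first $r$ coordinates of a uniform point of $\mathbb S^{n-1}$. The law of $(v,b)$ thus depends on $O$ only through $A$. We denote it by $p_A$.

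\begin{lemma}\label{lem:frame}
Every learner of width $m$ can be realized together with frames $O_t$ so that the following holds. Let $v_t,b_t$ be the above quantities for the sample $(x_t,y_t)$ in the frame $O_{t-1}$. Let $A_t=O_tU$ and $H_t=(\sh_0,v_1,\dots,v_t)$.
\begin{enumerate}
\item The frame $O_0$ is uniformly distributed and independent of $H_0$.
\item The rows of $W_t$ lie in the row space of $O_t$. In particular $\alpha(W_t)\le|A_t|$.
\item Given the past, $(v_t,b_t)$ has law $p_{A_{t-1}}$, and
\begin{equation}\label{eq:recursion}
A_t=\Pi_t\begin{pmatrix}A_{t-1}\\ b_t^\top\end{pmatrix},
\end{equation}
where $\Pi_t\in\R^{m\times(m+1)}$ has orthonormal rows and is a function of $H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, we may assume that $W_0=W'Q$, with $Q$ Haar distributed and independent of $(\mathsf s,W')$. Take a polar decomposition $W'=S_0O'$, where $S_0=(W_0W_0^\top)^{1/2}$ and $O'$ is a frame. Then $O_0=O'Q$ satisfies (1), and $W_0=S_0O_0$.

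Suppose inductively that $W_{t-1}=S_{t-1}O_{t-1}$, and that $S_{t-1}$ and $\sh_{t-1}$ are functions of $H_{t-1}$. Since $W_{t-1}x_t=S_{t-1}\xi_t$ and $|x_t|^2=|\xi_t|^2+R_t^2$, the transcript $\sh_t$ is a function of $H_t$. By \eqref{eq:update} and \eqref{eq:decomp},
\[
W_t=\begin{pmatrix}B_tS_{t-1}+g_t\xi_t^\top& R_tg_t\end{pmatrix}\begin{pmatrix}O_{t-1}\\ e_t^\top\end{pmatrix}.
\]
The first factor is an $m\times(m+1)$ matrix determined by $H_t$. Use Gram--Schmidt, with a fixed rule for completing the basis, to write it as $S_t\Pi_t$, where $\Pi_t$ has orthonormal rows. Let $O_t$ be the product of $\Pi_t$ and the second factor. Then $O_t$ is a frame, $W_t=S_tO_t$, and \eqref{eq:recursion} holds. The statement about the law follows because the sample is fresh.
\end{proof}

From now on we study only the chain $(H_t,A_t)$. Note that $(W_tx,|x|)$ is a function of the pair $(\xi,R)$ computed in the frame $O_t$. Therefore $\Delta(W_t)$ is at most the total variation distance between the $p_{A_t}$-law of $v$ and the product of the laws of $(\xi,R)$ and $y$.

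\section{Periodic targets}\label{sec:periodic}

In this section $r=1$, and we write $a$ for $A$ and $\sigma=(1-|a|^2)^{1/2}$, so that $b=\sigma\omega$. We may assume that the label is the phase $\gamma z\bmod2\pi$, since any further randomness in the label can be placed in the seed. Let $p^0_a$ be the law obtained from $p_a$ by replacing $y$ with an independent uniform phase. Under $p_a^0$, the view is independent of $\omega$ and its law does not depend on $a$. Throughout, $n\geq\eps d\geq\eps\Gamma$, and $C$ denotes a universal constant.

\subsection{Polynomials do not detect the phase}

\begin{lemma}\label{lem:poisson}
Let $|a|^2\le1-\eps/2$. Let $\Phi(v,b)$ be a real measurable function which, for each $v$, is a polynomial in $b$ of degree $D\le\eps\Gamma/24$ bounded by $1$ on $[-\sigma,\sigma]$. Then
\[
|p_a\Phi-p_a^0\Phi|\le Ce^{-\eps\Gamma/128}.
\]
\end{lemma}

\begin{proof}
Put $X=\eps\Gamma/64\le n/64$. We may assume that $X\geq1$, so that $n\geq64$. Since $\PP(R^2<n/4)\le e^{-n/4}$, it suffices to prove the bound conditionally on $(\xi,R)$ when $R^2\geq n/4$. In that case the label is $\gamma\,a\cdot\xi+\Lambda\omega\bmod2\pi$, where
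\[
\Lambda=\gamma R\sigma\geq\Lambda_0:=(\eps\Gamma n/8)^{1/2}.
\]
The density of $\omega$ is $c_n(1-\omega^2)^{(n-3)/2}$ on $[-1,1]$, with $c_n\le\sqrt n$. For a phase $y$, set
\[
F_y(\omega)=c_n(1-\omega^2)^{(n-3)/2}\,\Phi((\xi,R,y),\sigma\omega)\,\mathbf 1\{|\omega|\le1\}.
\]
The conditional expectation of $\Phi$ under $p_a^0$ is the average of $\int F_y$ over uniform $y$. By a change of variables, its conditional expectation under $p_a$ is the average over uniform $y$ of
\[
\frac{2\pi}\Lambda\sum_{j\in\mathbb Z}F_y\Big(\frac{y-\gamma\,a\cdot\xi+2\pi j}\Lambda\Big).
\]
By Poisson summation, the difference is at most $\sup_y\sum_{j\neq0}|\hat F_y(j\Lambda)|$, where $\hat F_y(\lambda)=\int F_y(\omega)e^{-i\lambda\omega}d\omega$. The convergence of this series, shown next, justifies the summation formula.

Let $\eta=\Lambda_0/(8n)\le1/20$. For $\lambda>0$, move the integral to the contour $\omega=s-i\eta(1-s^2)$, $s\in[-1,1]$. On this contour $|d\omega|\le(1+4\eta^2)^{1/2}ds$, $|e^{-i\lambda\omega}|=e^{-\lambda\eta(1-s^2)}$, and
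\[
|1-\omega^2|=(1-s^2)\big[(1+\eta^2(1+s)^2)(1+\eta^2(1-s)^2)\big]^{1/2}\le(1-s^2)e^{2\eta^2}.
\]
The contour lies in the closed ellipse with foci $\pm1$ and minor semi-axis $\eta$. By Bernstein's inequality, the polynomial factor is bounded there by $(\eta+\sqrt{1+\eta^2})^D\le e^{D\eta}$. Since $F_y$ is real, it follows that for every real $\lambda\ne0$,
\[
|\hat F_y(\lambda)|\le\tfrac32\,e^{D\eta+n\eta^2}\,\E\, e^{-|\lambda|\eta(1-\omega^2)}.
\]
Now $\Lambda_0\eta=X$ and $n\eta^2=X/8$. Moreover $\Lambda_0\geq\eps\Gamma/\sqrt8\geq8D$, so $D\eta\le X/8$. Summing the geometric series gives
\[
\sum_{j\neq0}|\hat F_y(j\Lambda)|\le3e^{X/4}\,\E\frac1{e^{X(1-\omega^2)}-1}
\le3e^{X/4}\Big(2e^{-3X/4}+\sqrt n\,(3/4)^{(n-5)/2}\Big)\le Ce^{-X/2}.
\]
In the second inequality we split at $|\omega|=1/2$, and bounded the integrand by $(1-\omega^2)^{-1}$ for $|\omega|>1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}
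Let $\tau$ be the first $t\geq0$ with $|a_t|^2>1-\eps/2$. On $\{\tau>T\}$, the bound on $\alpha(W_t)$ follows from Lemma~\ref{lem:frame}, and the bound on $\Delta(W_t)$ follows from Lemma~\ref{lem:poisson} with $D=0$. It remains to bound $\PP(\tau\le T)$.

We use two auxiliary chains, with the same initial law and the same functions $\Pi_t$. The null chain $\PP^0$ draws $(v_t,b_t)$ from $p^0_{a_{t-1}}$ at every step. The hybrid chain $\tilde\PP$ uses $p_{a_{t-1}}$ for $t\le\tau$ and $p^0_{a_{t-1}}$ afterwards. Then $\tau$ has the same law under $\PP$ and $\tilde\PP$. Fix $t\le T$ and let $j=\lfloor\eps\Gamma/256\rfloor$.

Under $\PP^0$, the vector $a_s$ is independent of $H_s$ and has the law of the first $m$ coordinates of a uniform point of $\mathbb S^{d-1}$. Indeed, if this holds at time $s-1$, then $(a_{s-1},b_s)$ is independent of $H_s$ and has the law of the first $m+1$ coordinates, and $\Pi_s$ has orthonormal rows. Hence
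\begin{equation}\label{eq:nullmoment}
\E^0|a_t|^{2j}=\prod_{i=0}^{j-1}\frac{m+2i}{d+2i}\le\Big(1-\frac{3\eps}4\Big)^j,
\end{equation}
where we used $2j\le d/3$.

For $s\le t$ and $|a|\le1$, let $\Phi_s(H,a)$ be the expectation of $|a_t|^{2j}$ for the null chain started from $(H,a)$ at time $s$. It takes values in $[0,1]$. We claim that it is a polynomial in $a$ of degree at most $2j$. This is clear for $s=t$. If it holds for $s$, then for fixed $H$ and $v$,
\begin{equation}\label{eq:test}
(a,b)\longmapsto\Phi_s\Big((H,v),\Pi_s(H,v)\tbinom ab\Big)
\end{equation}
is a polynomial of degree at most $2j$, bounded by $1$ on the unit ball. Averaging over $b=\sigma\omega$ removes the odd powers of $b$ and replaces $b^{2i}$ by a multiple of $(1-|a|^2)^i$. This does not raise the degree. Neither does averaging over $v$, because the null law of $v$ does not depend on $a$. This proves the claim for $s-1$.

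We may therefore apply Lemma~\ref{lem:poisson} to \eqref{eq:test} at each step $s\le\tau$ of the hybrid chain. At later steps the two chains have the same transitions. Telescoping,
\[
\tilde\E|a_t|^{2j}-\E^0|a_t|^{2j}=\sum_{s=1}^t\tilde\E\big[\Phi_s(H_s,a_s)-\Phi_{s-1}(H_{s-1},a_{s-1})\big]\le CTe^{-\eps\Gamma/128}.
\]
By Markov's inequality, \eqref{eq:nullmoment}, and the bounds $1-\frac{3\eps}4\le(1-\frac\eps2)(1-\frac\eps4)$ and $1-\frac\eps2\geq e^{-\eps}$,
\[
\PP(\tau=t)\le\Big(1-\frac\eps2\Big)^{-j}\tilde\E|a_t|^{2j}\le e^{-\eps j/4}+CTe^{\eps j-\eps\Gamma/128}\le CTe^{-\eps^2\Gamma/1024}.
\]
Summing over $0\le t\le T$ completes the proof.\qed

\section{A confinement estimate for the alignment}\label{sec:confine}

We return to general $r$. Let $\mu$ be the law of the view when $y$ keeps its marginal law but is independent of $x$. It does not depend on $A$. Write $p_A(dv)$ for the law of the view under $p_A$, and $p_A(db\mid v)$ for a conditional law of $b$, defined for every $v$. The next estimate reduces Theorem~\ref{thm:main} to bounds on a single sample.

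\begin{proposition}\label{prop:confine}
Let $L\geq1$ and $\delta=\PP(|\omega|>L/\sqrt d)$. Suppose that for all $A$ with $|A|\le\rho$,
\[
\KL(p_A(dv)\,\|\,\mu)\le\kappa\qquad\text{and}\qquad\E_{p_A}\big|\E_{p_A}[b\mid v]\big|^2\le\frac\beta d.
\]
Let $\tau$ be the first $t\geq0$ with $|A_t|>\rho$. Then for every learner and every $T\geq1$,
\[
\rho^2\,\PP(\tau\le T)\le\frac{15L^2}d\big(mr+\log T+T\kappa\big)+\frac{3T\beta}d+3T\delta.
\]
\end{proposition}

\begin{proof}
Modify the chain after $\tau$ by drawing $v_t$ from $\mu$ and setting $b_t=0$. This changes neither $\tau$ nor $A_\tau$. We continue to write $\PP$ for its law up to time $T$.

\smallskip\noindent\emph{Step 1: a linear representation.} Iterating \eqref{eq:recursion} gives
\begin{equation}\label{eq:linear}
A_t=\Psi_t\,\big(A_0^\top,b_1,\dots,b_t\big)^\top,\qquad\Psi_0=I_m,\quad\Psi_t=\Pi_t\begin{pmatrix}\Psi_{t-1}&0\\0&1\end{pmatrix}.
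\end{equation}
The matrix $\Psi_t\in\R^{m\times(m+t)}$ has orthonormal rows and is a function of $H_t$. Let $\hat b_t=b_t\mathbf 1\{|b_t|\le L/\sqrt d\}$. For $t\le\tau$, let $\mathring b_t$ be $\hat b_t$ minus its mean under $p_{A_{t-1}}(\cdot\mid v_t)$. For $t>\tau$, let $\mathring b_t=0$. With $Z_t=\Psi_t(0,\mathring b_1,\dots,\mathring b_t)^\top$, we obtain from \eqref{eq:linear} that
\begin{equation}\label{eq:three}
\max_{t\le T}|A_t|^2\le3|A_0|^2+3\sum_{t\le T}|b_t-\mathring b_t|^2+3\max_{t\le T}|Z_t|^2.
\end{equation}
We have $\E|A_0|^2=mr/d$. For $t\le\tau$, the vector $b_t-\mathring b_t$ is the conditional mean of $b_t$ plus the conditionally centered version of $b_t-\hat b_t$. Since $|b|\le|\omega|\le1$, it follows that
\begin{equation}\label{eq:drift}
\E|b_t-\mathring b_t|^2\le\beta/d+\delta.
\end{equation}

\smallskip\noindent\emph{Step 2: revealing the views in advance.} The matrix $\Psi_t$ depends on later views, which under $\PP$ depend on the earlier $b_s$. So $Z_t$ need not be a martingale sum. Let $\QQ$ be the law of the chain in which $v_t$ is always drawn from $\mu$, while $b_t$ is drawn as before: from $p_{A_{t-1}}(\cdot\mid v_t)$ if $t\le\tau$, and equal to zero otherwise. By the chain rule,
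\begin{equation}\label{eq:KL}
\KL(\PP\,\|\,\QQ)\le T\kappa.
\end{equation}

Under $\QQ$, the views after time $s$ are independent of everything up to time $s$. Thus, conditionally on all of $H_T$, the variables $b_1,b_2,\dots$ are still generated in order by the same kernels. In particular, the $\mathring b_s$ are martingale differences and the matrices $\Psi_t$ are fixed. For $\Theta\in\R^{m\times r}$,
\[
\langle\Theta,Z_t\rangle=\sum_{s\le t}\theta_s\cdot\mathring b_s,\qquad\sum_{s\le t}|\theta_s|^2\le|\Psi_t^\top\Theta|^2=|\Theta|^2,
\]
where the $\theta_s$ are the last $t$ rows of $\Psi_t^\top\Theta$. Given $H_T$ and the past, the $s$-th term lies in an interval of length $2L|\theta_s|/\sqrt d$. Hoeffding's lemma therefore gives
\[
\E_\QQ\, e^{\langle\Theta,Z_t\rangle}\le e^{L^2|\Theta|^2/(2d)}.
\]
Average this over $\Theta$ with i.i.d.\ $\mathcal N(0,d/(2L^2))$ entries to get $\E_\QQ\exp(d|Z_t|^2/(4L^2))\le2^{mr/2}$.

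\smallskip\noindent\emph{Step 3: changing back.} We use the Donsker--Varadhan inequality $\E_\PP F\le\KL(\PP\|\QQ)+\log\E_\QQ e^F$, with $F=\max_{t\le T}d|Z_t|^2/(4L^2)$. Together with \eqref{eq:KL}, it gives
\[
\E_\PP\max_{t\le T}|Z_t|^2\le\frac{4L^2}d\big(T\kappa+\log T+mr\big).
\]
Insert this and \eqref{eq:drift} into \eqref{eq:three}, and apply Markov's inequality.
\end{proof}

\section{The information in one sample}\label{sec:onestep}

In this section $m\le d/2$, $d$ is large, and constants depend only on $r$ and $k$. Let $G_0$ be the density of $p_A(dv)$ with respect to $\mu$, and let $G_1(v)=G_0(v)\,\E_{p_A}[b\mid v]$. The existence of $G_0$ is part of the next statement.

\begin{lemma}\label{lem:onestep}
Let $|A|\le1/2$. Set $\iota=d^{-1/2}$ if $\sP$ has generative exponent at least $k$, or $\iota=d^{-1}$ if $\sP$ is Gaussian $k$-parity. Then
\[
\|G_0-1\|_{L^2(\mu)}^2\le C(|A|^2+\iota)^k,\qquad\|G_1\|_{L^2(\mu)}^2\le\frac Cd(|A|^2+\iota)^{k-1}.
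\]
\end{lemma}

\subsection{A two-replica formula}
We may assume that $\sP$ has a square integrable density $\ell(z,y)$ with respect to the product of its marginals. This is true for parity. In general, replace $z$ by $sz+\sqrt{1-s^2}\,\tilde z$, with $\tilde z$ an independent Gaussian and $s<1$. This multiplies $\zeta_\nu$ by $s^{|\nu|}$, so it preserves the hypothesis and produces such a density. As $s\to1$, expectations converge for bounded test functions that are continuous in $(\xi,R,b)$. The bounds, being uniform in $s$, then pass to the limit by duality.

We have $\ell-1=\sum_{|\nu|\geq k}\zeta_\nu(y)h_\nu(z)$ and $\E\zeta_\nu^2\le1$. For $\|M\|\le1$, let $z,z'$ be standard Gaussian vectors that are jointly Gaussian with $\E z'z^\top=M$. Let $y$ be independent of them, and set
\[
K(M)=\E\big[(\ell(z,y)-1)(\ell(z',y)-1)\big].
\]
For $r=1$ this is the $\chi^2$ correlation computed in \cite{DPLB24}. Identify the degree $j$ part of $\ell(\cdot,y)$ isometrically with a symmetric tensor $\phi_j(y)\in(\R^r)^{\otimes j}$. Then
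\begin{equation}\label{eq:Kseries}
K(M)=\sum_{j\geq k}\E\langle\phi_j,M^{\otimes j}\phi_j\rangle,\qquad\E|\phi_j|^2\le\binom{j+r-1}{r-1}.
\end{equation}
The series extends $K$ holomorphically to complex $M$ with $\|M\|<1$. If $\|M\|,\|M'\|\le s<1$, then summing it term by term gives
\begin{equation}\label{eq:Kbounds}
|K(M)|\le\frac{Cs^k}{(1-s)^r},\qquad|K(M)-K(M')|\le\frac{Cs^{k-1}}{(1-s)^{r+1}}\|M-M'\|.
\end{equation}

Let $\Omega$ be the upper left $r\times r$ block of a Haar element of $O(n)$, and put
\[
M_0=A^\top A,\qquad M=M_0+\Sigma^{1/2}\Omega\Sigma^{1/2}.
\]
We claim that
\begin{equation}\label{eq:replica}
\|G_0-1\|^2_{L^2(\mu)}=\E K(M),\qquad\|G_1\|^2_{L^2(\mu)}=\E\big[\tr(M-M_0)\,\big(K(M)-K(M_0)\big)\big].
\end{equation}

To see this, fix a frame with $OU=A$. Let $Q$ act as the identity on its row space and as an independent Haar orthogonal map on $\ker O$. Let $x'=Qx$, and define $z',e',b'$ from $x'$. Given $(\xi,R)$, the vectors $x$ and $x'$ are independent and identically distributed. Given $Q$, the pair $(z,z')$ is Gaussian with cross-covariance $U^\top QU$, which equals $M$ for $\Omega=J^\top QJ$. With $y$ independent of $x$ and held fixed,
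\[
G_0-1=\E[\ell(z,y)-1\mid\xi,R],\qquad G_1=\E[b\,(\ell(z,y)-1)\mid\xi,R],
\]
where the second identity uses $\E[b\mid\xi,R]=0$. Squaring the first identity and averaging gives the first formula in \eqref{eq:replica}. Similarly,
\[
\|G_1\|_{L^2(\mu)}^2=\E\big[(b\cdot b')(\ell(z,y)-1)(\ell(z',y)-1)\big].
\]
Given $x$ and $x'$, the mean of the restriction of $Q$ to $\ker O$ is $e'e^\top$. Hence $b\cdot b'=\E[\tr(M-M_0)\mid x,x']$, and so $\|G_1\|_{L^2(\mu)}^2=\E[\tr(M-M_0)K(M)]$. Since $\E\Omega=0$, we may subtract $K(M_0)$.

\subsection{Proof of Lemma~\ref{lem:onestep} for a general model}
For every fixed $p$ and all large $d$,
\begin{equation}\label{eq:Omega}
\E\|\Omega\|^p\le C_pd^{-p/2},\qquad\E(1-\|\Omega\|)^{-p}\le C_p.
\end{equation}
The first bound holds because each entry of $\Omega$ is a coordinate of a uniform unit vector. For the second, note that $2(1-\|\Omega\|)\geq\det(I-\Omega^\top\Omega)$. This determinant is Wilks' statistic, which is distributed as a product of independent $\mathrm{Beta}(\frac{n-r-i+1}2,\frac r2)$ variables, $1\le i\le r$; see \cite[Section 10.5]{Mui82}.

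Let $s=\max\{\|M\|,\|M_0\|\}$. Then $s\le|A|^2+\|\Omega\|$. For unit vectors $w,w'\in\R^r$ we have $|Aw|^2+|\Sigma^{1/2}w|^2=1$, so by Cauchy--Schwarz,
\[
w^\top Mw'\le|Aw||Aw'|+\|\Omega\|\,|\Sigma^{1/2}w||\Sigma^{1/2}w'|\le1-(1-\|\Omega\|)(1-\|A\|^2).
\]
Thus $1-s\geq\frac34(1-\|\Omega\|)$. Also $\|M-M_0\|\le\|\Omega\|$ and $|\tr(M-M_0)|\le r\|\Omega\|$. By \eqref{eq:Kbounds} and \eqref{eq:replica},
\[
\|G_0-1\|_{L^2(\mu)}^2\le C\,\E\frac{(|A|^2+\|\Omega\|)^k}{(1-\|\Omega\|)^r},\qquad
\|G_1\|_{L^2(\mu)}^2\le C\,\E\frac{\|\Omega\|^2(|A|^2+\|\Omega\|)^{k-1}}{(1-\|\Omega\|)^{r+1}}.
\]
The result with $\iota=d^{-1/2}$ follows from Cauchy--Schwarz and \eqref{eq:Omega}.\qed

\subsection{Proof of Lemma~\ref{lem:onestep} for parity}
Here $\ell-1=y\prod_i\sgn(z_i)$. Hence $|K(M)|\le1$ for real $M$ with $\|M\|\le1$, and by \eqref{eq:Kseries} also for complex $M$ with $\|M\|<1$. If $D$ is the reflection in one coordinate, then
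\begin{equation}\label{eq:odd}
K(DM)=K(MD)=-K(M).
\end{equation}
Let $a=\max\{|A|,d^{-1/2}\}$. We may assume that $a\le1/4$, since otherwise the general bound suffices. Let $\mathcal E$ be the event $\|\Omega\|\le1/2$. By \eqref{eq:Omega}, its complement contributes at most $Cd^{-k}$ to each expectation in \eqref{eq:replica}, which is small enough.

For diagonal matrices $S,S'$ with complex entries $s_i,s_i'$ of modulus at most $1/(4a)$, put
\[
\tilde M_0=SM_0S',\qquad\tilde M=\tilde M_0+(I-SM_0S)^{1/2}\,\Omega\,(I-S'M_0S')^{1/2}.
\]
The matrices $SM_0S'$, $SM_0S$ and $S'M_0S'$ have norm at most $1/16$, and the square roots are defined by the binomial series. On $\mathcal E$ we have $\|\tilde M\|\le3/4$. Therefore
\[
F_0=\E\big[\mathbf 1_{\mathcal E}K(\tilde M)\big],\qquad F_i=\E\big[\mathbf 1_{\mathcal E}(\tilde M-\tilde M_0)_{ii}\big(K(\tilde M)-K(\tilde M_0)\big)\big]\quad(1\le i\le k)
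\]
are holomorphic in the $2k$ variables $s_j,s_j'$. They satisfy $|F_0|\le1$ and, by \eqref{eq:Kbounds}, $|F_i|\le C\E\|\Omega\|^2\le C/d$.

Let $D$ be the reflection in coordinate $j$. The substitution $(S,\Omega)\mapsto(DS,D\Omega)$ sends $(\tilde M_0,\tilde M)$ to $(D\tilde M_0,D\tilde M)$, and it preserves the law of $\Omega$ and the event $\mathcal E$. By \eqref{eq:odd}, $F_0$ is odd in $s_j$, and so is $F_i$ for $i\neq j$. The substitution $(S',\Omega)\mapsto(S'D,\Omega D)$ gives the same for $s_j'$. Apply the Schwarz lemma in each variable in which the function is odd. At $S=S'=I$ this yields
\[
|F_0|\le(4a)^{2k},\qquad|F_i|\le\frac Cd(4a)^{2k-2}.
\]
At this point, $F_0$ and $\sum_{i\geq1}F_i$ are the contributions of $\mathcal E$ to \eqref{eq:replica}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
If $C$ is large, then \eqref{eq:mainprob} is negative unless $d$ is large, $m\le d/2$, and $T\le d^k$. We assume all three. In both parts of the theorem $\rho^2\geq\iota\geq1/d$. Take $L^2=4r(k+1)\log d$. Since each coordinate of $\omega$ satisfies $\PP(|\omega_i|>s)\le2e^{-ns^2/2}$, we have $\delta\le2rd^{-k-1}$.

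Let $|A|\le\rho$. By Lemma~\ref{lem:onestep},
\[
\KL(p_A(dv)\,\|\,\mu)\le\|G_0-1\|_{L^2(\mu)}^2\le C\rho^{2k}.
\]
To bound the drift, split according to whether $G_0\geq1/2$. On $\{G_0<1/2\}$ we use Jensen's inequality and truncate $b$ at $L/\sqrt d$. By Chebyshev's inequality, this set has $p_A$-probability at most $2\|G_0-1\|_{L^2(\mu)}^2$. Hence
\[
\E_{p_A}\big|\E_{p_A}[b\mid v]\big|^2\le2\|G_1\|_{L^2(\mu)}^2+\frac{2L^2}d\|G_0-1\|_{L^2(\mu)}^2+\delta\le\frac{C\rho^{2k-2}\log d}d.
\]
Proposition~\ref{prop:confine} now gives
\[
\rho^2\,\PP(\tau\le T)\le\frac{C\log d}d\big(m+\log d+T\rho^{2k-2}\big),
\]
which is \eqref{eq:mainprob}. On $\{\tau>T\}$ we have $\alpha(W_t)\le\rho$ for all $t\le T$. Also, $\Delta(W_t)$ is at most the value of $\|G_0-1\|_{L^2(\mu)}$ at $A=A_t$, which is at most $C\rho^k$.\qed

\section{Matching upper bounds}\label{sec:upper}

The learner below is an online power iteration that uses partial traces of the Hermite tensor. This device is taken from \cite{DNGL23,DPLB24}, and we include the short argument to show that it fits Definition~\ref{def:learner}.

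\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\mathbf H(x)$ be the $k$-th Hermite tensor, normalized so that its leading term is $x^{\otimes k}$. Then $\E\langle\mathbf H(x),Y\rangle^2\le k!\,|Y|^2$ for every tensor $Y$. For a single-index model let $\psi=\sgn\zeta_k$, so that $\E[\psi(y)\mathbf H(x)]$ is a positive multiple of $u^{\otimes k}$. For parity let $\psi(y)=y$, so that this mean is a positive multiple of the symmetrization of $u_1\otimes\dots\otimes u_k$, where the $u_i$ are the columns of $U$.

The first row of $W$ holds a unit vector $w$, initially uniform. In each round, the second row accumulates the average over $N$ fresh samples of
\[
d^{-j/2}\,\psi(y)\,\mathbf H(x)\big[I^{\otimes j}\otimes w^{\otimes(k-1-2j)},\,\cdot\,\big]\in\R^d,
\]
with $j$ and $N$ chosen below. At the end of the round, $w$ is replaced by the normalized average and the second row is reset to zero. Each summand is a linear combination of $x$ and $w$, with coefficients depending on $(w\cdot x,|x|,y)$. This is therefore a learner of width two.

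Let $q=\min_i|u_i\cdot w|$, and write the average as its mean $\bar g$ plus an error $Z$. The vector $\bar g$ lies in the range of $U$, and $\min_i|u_i\cdot\bar g|\geq\lambda d^{-j/2}q^{k-1-2j}$ for a constant $\lambda>0$. The error has variance at most $k!/N$ in each direction. Set $E=\sqrt{d/N}\log d$. With probability $1-O((\log d)^{-2})$, we have $|Z|\le E$ and $|U^\top Z|\le E/\sqrt d$. On this event, if $|\bar g|\geq E$, then the new $w$ has alignment at least $1/4$ and we are done. Otherwise its new value of $q$ is at least $(\theta-d^{-1/2})/2$, where
\[
\theta=\lambda d^{-j/2}q^{k-1-2j}/E.
\]

Initially $q\geq d^{-1/2}/\log d$ with probability tending to one. For a single-index model take $N=\lceil d^{k/2}(\log d)^{2k+2}\rceil$. If $k$ is even, use $j=(k-2)/2$. If $k$ is odd, use $j=(k-1)/2$ in the first round, after which $q\geq d^{-1/4}$, and then use $j=(k-3)/2$. For parity take $N=\lceil d^{k-1}(\log d)^{2k+2}\rceil$ and $j=0$. Apart from that first round, in every case $\theta\geq\lambda q(\log d)^2$, so $q$ at least doubles. Since $q\le1$, the alignment reaches $1/4$ within $O(\log d)$ rounds. The total failure probability is $O(1/\log d)$.
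\end{proof}

\end{document}
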